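\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\te}{\widetilde{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Strong $F$-regularity of Coulomb branches]{Strong $F$-regularity of Coulomb branches and Kac--Moody affine Grassmannian slices}
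\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Coulomb branch of a quiver gauge theory is strongly $F$-regular in characteristic $p$ if and only if every vertex with a loop has dimension less than $p$. In particular, affine Grassmannian slices of all symmetric Kac--Moody types are strongly $F$-regular in every positive characteristic. We also show that one Frobenius splitting is compatible with all the subslices of Muthiah--Weekes.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and multiple arrows, and let $\bv,\bw\in\NN^I$. Let $\kk$ be an algebraically closed field. To these data Braverman--Finkelberg--Nakajima \cite{BFN18} attach an affine variety $X=\Spec\cA$ over $\kk$, the \emph{Coulomb branch} of the gauge theory with gauge group $\prod_i GL_{v_i}$ and framing $\bw$. The ring $\cA$ has a subring $\cA^+$, whose spectrum is the corresponding \emph{zastava space}. Both rings are recalled in \S\ref{sec:fmo}.

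Suppose that $Q$ has no loops, so that it defines a symmetric Kac--Moody algebra. Put $\lambda=\sum_iw_i\Lambda_i$ and $\mu=\lambda-\sum_iv_i\alpha_i$. In finite type, $X$ is the slice $\oW^\lambda_\mu$ of the affine Grassmannian \cite{BFN19}, and for dominant $\mu$ it models the singularities of an affine Schubert variety. In the other types $X$ serves as the definition of $\oW^\lambda_\mu$. For example, affine quivers give the slices of the double affine Grassmannian.

Schubert varieties behave well in \emph{every} characteristic $p>0$. They are Frobenius split compatibly with their Schubert subvarieties \cite{BK,Fa}, and they are strongly $F$-regular, by Lauritzen--Raben-Pedersen--Thomsen \cite{LRT} for flag varieties and by Cass \cite{Ca} for affine Grassmannians. These proofs use an ambient flag variety and Demazure resolutions, neither of which is available for a general quiver. As far as we know, it has remained open whether the two properties hold for Kac--Moody slices.

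The closest results are the following. Over $\mathbb{C}$, it was conjectured in \cite{BFN18} that Coulomb branches have symplectic singularities. This was proved by Zhou \cite{Zh} for slices of finite type, by Weekes \cite{We22} for quivers without loops or multiple edges, and by Bellamy \cite{Be} in general. By reduction modulo $p$, a fixed Coulomb branch is therefore strongly $F$-regular outside a finite set of primes, but this argument does not identify the set. Webster \cite{Web} constructed Frobenius splittings of Coulomb branches in his work on tilting bundles. Being Frobenius split is weaker than being strongly $F$-regular.

Our main result determines the exceptional primes for every quiver.

\begin{theorem}\label{thm:main}
Let $\kk$ have characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is strongly $F$-regular;
\item[(b)] $\cA$ is $F$-rational;
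\item[(c)] $v_i<p$ for every vertex $i$ which carries a loop.
\end{enumerate}
When these conditions hold, $\cA^+$ is strongly $F$-regular as well.
\end{theorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. Condition (c) does not involve the framing or the arrows between distinct vertices, and it is empty if there are no loops.

\begin{corollary}
The slices $\oW^\lambda_\mu$ and the zastava spaces $\Spec\cA^+$ of all symmetric Kac--Moody types are strongly $F$-regular in every positive characteristic.
\end{corollary}

The proof combines two known ideas. The first is Teleman's description \cite{Te} of a deformed Coulomb branch by gluing two copies of the Coulomb branch of the pure gauge theory. We prove a version of it over an arbitrary field. The second comes from the work of Benito--Muller--Rajchgot--Smith \cite{BMRS} on cluster algebras. The operator which divides exponents by $p$ is unchanged by a mutation, so it preserves an intersection of charts, and it can then be used to split a test element. For small primes the test element has to be split inside the ring of symmetric polynomials, and this is where (c) enters.

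We then turn to the analogues of Schubert subvarieties. Muthiah--Weekes \cite{MW} constructed closed embeddings $\oW^{\lambda'}_\mu\hookrightarrow\oW^\lambda_\mu$ for dominant $\lambda'$ with $\mu\le\lambda'\le\lambda$, under a conicity condition. They showed that the condition always holds in finite type, and in affine type at nonzero level. We call the images \emph{subslices} (see \S\ref{sec:sub}).

\begin{theorem}\label{thm:compatible}
In every positive characteristic, $X$ has a Frobenius splitting which is compatible with all subslices. In every characteristic, including zero, scheme-theoretic intersections of unions of subslices are reduced.
\end{theorem}

Theorem \ref{thm:compatible} is proved in \S\ref{sec:comp}. Finally, a cocharacter $\kappa$ of the framing torus defines a partial resolution $X_\kappa$ of $X$, with twisting sheaves $\cO(N)$.

\begin{corollary}\label{cor:van}
Assume condition \textup{(c)} of Theorem \ref{thm:main}. Then $H^j(X_\kappa,\cO(N))=0$ for all $\kappa$, all $j>0$ and all $N\ge0$.
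\end{corollary}

Corollary \ref{cor:van} is proved in \S\ref{sec:van}. It includes the case $N=0$, and $X_\kappa$ need not be smooth. We do not treat other gauge groups or quivers with symmetrizers.

In \S2 we describe $\cA$ by two charts and prove Theorem \ref{thm:main}. In \S3 we study subslices and partial resolutions.

\section{Strong $F$-regularity of Coulomb branches}

\subsection{Strongly $F$-regular rings}\label{sec:Freg}

Suppose that $\kk$ has characteristic $p>0$, and let $R$ be a finitely generated $\kk$-algebra which is a domain. An additive map $\psi:R\to R$ is \emph{$p^{-r}$-linear} if $\psi(f^{p^r}g)=f\psi(g)$ for all $f,g\in R$. The ring $R$ is \emph{strongly $F$-regular} if every nonzero $c\in R$ satisfies $\psi(c)=1$ for some $r>0$ and some $p^{-r}$-linear map $\psi$. We need three results of Hochster--Huneke (\cite[Theorems 3.1 and 3.3]{HH89}, \cite[\S4]{HH94}).
\begin{enumerate}
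\item[(F1)] Suppose that $R[c^{-1}]$ is regular and that $\psi(c)=1$ for some $p^{-r}$-linear map $\psi$ with $r>0$. Then $R$ is strongly $F$-regular.
\item[(F2)] Strong $F$-regularity passes to polynomial extensions and to subrings which are direct summands.
\item[(F3)] Strongly $F$-regular rings are $F$-rational. $F$-rational rings are normal and Cohen--Macaulay. Gorenstein $F$-rational rings are strongly $F$-regular.
\end{enumerate}

We also use the Cartier operator $\tau$ on top-degree rational forms \cite[\S1.3]{BK}. It is $p^{-1}$-linear, it preserves the regular forms on a smooth variety, and for every separating transcendence basis $y=(y_1,\dots,y_d)$ of the function field it satisfies
\begin{equation}\label{eq:cartier}
\tau(y^\beta\,dy_1\wedge\dots\wedge dy_d)=y^{(\beta+\one)/p-\one}\,dy_1\wedge\dots\wedge dy_d .
\end{equation}
Here and below $\one=(1,\dots,1)$, and a monomial with a non-integral exponent is read as $0$. Duality for the Frobenius morphism gives the following.
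\begin{enumerate}
\item[(F4)] Suppose that $R$ is normal and that $\Omega$ generates the canonical sheaf of the smooth locus of $\Spec R$. Then every $p^{-r}$-linear map on $R$ has the form $f\mapsto\tau^r(cf\Omega)/\Omega$ with $c\in R$.
\end{enumerate}

\subsection{Monopole operators}\label{sec:fmo}

In \S\ref{sec:fmo}--\S\ref{sec:glue} the characteristic of $\kk$ is arbitrary.

Let $S=\bigsqcup_{i\in I}S_i$ with $|S_i|=v_i$, and put $n=|S|$. Fix a total order on $S$ in which every $S_i$ is an interval. Write $a\sim b$ if $a$ and $b$ are distinct elements of the same $S_i$. Let $E$ be the multiset of ordered pairs $(a,b)$ with $a\ne b$, in which a pair in $S_i\times S_j$ occurs once for each arrow $i\to j$. For each $i$ fix a monic polynomial $P_i\in\kk[T]$, and write $P_a=P_i$ for $a\in S_i$. The Coulomb branch corresponds to $P_i=T^{w_i}$, but nothing in this section depends on that choice.

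Let $K=\kk(z_a,u_a\mid a\in S)$. The group $W=\prod_i\mathrm{Sym}(S_i)$ acts on $K$ and on $\ZZ^S$ by permuting indices. Let $W_\gamma$ be the stabiliser of $\gamma\in\ZZ^S$, and put $\Lambda=\kk[z]^W$. With $[x]_+=\max(x,0)$, define the $W_\gamma$-invariant polynomials
\[
e_\gamma=\prod_{(a,b)\in E}(z_b-z_a)^{[\gamma_a-\gamma_b]_+}\prod_{a\in S}P_a(z_a)^{[-\gamma_a]_+},
\qquad
d_\gamma=\prod_{a\sim b}(z_a-z_b)^{[\gamma_a-\gamma_b]_+},
\]
where the last product is over ordered pairs.

Call $\omega\in\ZZ^S$ \emph{fundamental} if it lies in $\{0,1\}^S$ or in $\{0,-1\}^S$. For such $\omega$ and for $f\in\kk[z]^{W_\omega}$, put
\[
L_\omega(f)=\sum_{\sigma\in W/W_\omega}\sigma\Big(\frac{f\,u^\omega}{d_\omega}\Big),
\qquad M_\omega(f)=L_\omega(fe_\omega).
\]
The elements $M_\omega(f)$ are the dressed \emph{fundamental monopole operators}. Let $\cA$ be the $\kk$-subalgebra of $K$ generated by all of them, and $\cA^+$ the subalgebra generated by those with $\omega\in\{0,1\}^S$. Both contain $\Lambda$, since $M_0(f)=f$. Both are finitely generated, since $M_\omega$ is $\Lambda$-linear and $\kk[z]^{W_\omega}$ is finite over $\Lambda$.

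The convolution algebra of \cite{BFN18}, with coefficients in $\kk$, embeds in $K$ by equivariant localisation, and by a theorem of Weekes its image is $\cA$; see \cite{We19} and \cite[\S3]{MW}. From now on we work only with the explicit definition above.

\subsection{The pure gauge theory}\label{sec:pure}

For $i\in I$, put $Q_i(T)=\prod_{a\in S_i}(T-z_a)$. Let $R_i(T)$ be the polynomial of degree less than $v_i$ with $R_i(z_a)=u_a$ for all $a\in S_i$, that is,
\begin{equation}\label{eq:lagrange}
R_i(T)=\sum_{a\in S_i}u_a\prod_{b\sim a}\frac{T-z_b}{z_a-z_b}.
\end{equation}
Let $y_1,\dots,y_{2n}$ be the non-leading coefficients of the $Q_i$ together with the coefficients of the $R_i$. The field $K$ is generated by the $z_a$ and the coefficients of the $R_i$, and $W$ fixes the latter. Hence $K^W=\kk(y_1,\dots,y_{2n})$, and the $y_j$ form a separating transcendence basis of $K$. Put
\[
U=\prod_{a\in S}u_a,\qquad \cP^+=\kk[y_1,\dots,y_{2n}],\qquad \cP=\cP^+[U^{-1}],\qquad
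\Omega=\bigwedge_{a\in S}dz_a\wedge\frac{du_a}{u_a}.
\]
Note that $U\in\cP^+$, since it is the product of the resultants of $Q_i$ and $R_i$.

\begin{lemma}\label{le:pure}
\textup{(a)} The algebra $\cP$ is generated by the elements $L_\omega(f)$, and $\cP^+$ is generated by those with $\omega\in\{0,1\}^S$.

\textup{(b)} We have $\Omega=\pm U^{-1}dy_1\wedge\dots\wedge dy_{2n}$. Thus $\Omega$ generates the canonical sheaf of $\Spec\cP$.
\end{lemma}

\begin{proof}
(a) Let $\omega\in\{0,1\}^S$. For any commutative ring $A$ and any $g\in A[z]^{W_\omega}$, the sum $\sum_{\sigma\in W/W_\omega}\sigma(g/d_\omega)$ lies in $A[z]^W$. Indeed, by linearity we may take $A=\ZZ$. The product of the sum with the Vandermonde determinants is then an alternating polynomial, and so it is divisible by them.

Apply this with $A$ the polynomial ring in the coefficients of the $R_i$, and with $g=f\prod_i\prod_{a\in S_i}R_i(z_a)^{\omega_a}$. We get $L_\omega(f)\in\cP^+$. If $\omega\in\{0,-1\}^S$, then $L_\omega(f)=U^{-1}L_{\omega+\one}(f)\in\cP$. Conversely, the coefficients of $Q_i$ have the form $L_0(f)$. By \eqref{eq:lagrange} those of $R_i$ have the form $L_\omega(f)$ with $\omega$ a standard basis vector. Finally $U^{-1}=L_{-\one}(1)$.

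(b) The Jacobian matrix of $y$ with respect to $(z,u)$ is block triangular. The block of $Q_i$ has determinant $\pm\prod_{a<b}(z_a-z_b)$, where $a,b\in S_i$. The block of $R_i$ is the inverse of a Vandermonde matrix in the same variables. So the Jacobian determinant is $\pm1$.
\end{proof}

Let $t$ be a new variable. Every $F\in\cP[t]$ is a finite sum $\sum_\gamma F_\gamma u^\gamma$, where $F_\gamma\in\kk(t,z)$ has poles only along the divisors $z_a=z_b$ with $a\sim b$. Order $\ZZ^S$ lexicographically. The \emph{leading term} of $F\neq0$ is $F_\gamma u^\gamma$ for the largest $\gamma$ with $F_\gamma\neq0$. As $F$ is $W$-invariant, this $\gamma$ is \emph{dominant}: we have $\gamma_a\ge\gamma_b$ whenever $a\sim b$ and $a<b$.

\begin{lemma}\label{le:lead}
The leading term of a nonzero $F\in\cP[t]$ has the form $g\,u^\gamma/d_\gamma$ with $g\in\kk[t,z]^{W_\gamma}$.
\end{lemma}

\begin{proof}
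The invariance of $g=F_\gamma d_\gamma$ is clear. Fix $a\sim b$ with $a<b$, and put $\xi=z_a-z_b$ and $\eta=u_a-u_b$. We must show that $F_\gamma$ has a pole of order at most $\gamma_a-\gamma_b$ along $\xi=0$.

Let $V$ be the localisation of $\kk[t,z]$ at the prime $(\xi)$, and let $B=V[u^{\pm1}][\eta/\xi]$. The terms of \eqref{eq:lagrange} indexed by $a$ and $b$ add up to $(u_aH-u_bH')/\xi$, where $H,H'\in V[T]$ are congruent modulo $\xi$. Hence $\cP[t]\subset B$.

Let $\rho\in\ZZ^S$ be the exponent of $u_a/u_b$. The ring $B$ is graded by $\ZZ^S/\ZZ\rho$, so it contains
\[
G=\sum_{j\in\ZZ}F_{\gamma-j\rho}\,u^{\gamma-j\rho}.
\]
Since $\gamma$ is the leading exponent and $F$ is fixed by the transposition $(a\,b)$, only the terms with $0\le j\le\gamma_a-\gamma_b$ can be nonzero.

Write $G=\sum_{l=0}^mG_l(\eta/\xi)^l$ with $G_l\in V[u^{\pm1}]$ and $m$ minimal. Then $\xi^mF_\gamma\in V$, so it suffices to prove $m\le\gamma_a-\gamma_b$. Assume $m>0$. By minimality $\xi$ does not divide $G_m$. Therefore, modulo $\xi$, the element $\xi^mG$ is a nonzero multiple of $(u_a-u_b)^m$. Its highest and lowest degrees in $u_a$ thus differ by at least $m$. This gives $m\le\gamma_a-\gamma_b$.
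\end{proof}

\subsection{Gluing two charts}\label{sec:glue}

Let $\te_\gamma\in\kk[t,z]$ be obtained from $e_\gamma$ by replacing each factor $z_b-z_a$ with $z_b-tz_a$. Extend $L_\omega$ linearly over $\kk[t]$. Let $\tA$ be the $\kk[t]$-algebra generated by the elements $L_\omega(f\te_\omega)$, and $\tA^+$ the subalgebra generated by those with $\omega\in\{0,1\}^S$. Setting $t=1$ maps $\tA$ onto $\cA$ and $\tA^+$ onto $\cA^+$.

The polynomials $z_b-tz_a$, for distinct ordered pairs $(a,b)$, are irreducible and pairwise non-associate. It follows that
\begin{equation}\label{eq:coprime}
\te_\gamma\text{ and }\te_{-\gamma}\text{ are coprime in }\kk[t,z].
\end{equation}
The usual mass deformation $z_b-z_a+t$ would not give \eqref{eq:coprime} for a loop in characteristic $2$.

The map $\gamma\mapsto\te_{-\gamma}/\te_\gamma$ is a group homomorphism. Hence there is a $W$-equivariant automorphism $\theta$ of $K(t)$ over $\kk(t,z)$ with
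\[
\theta(u^\gamma)=\frac{\te_{-\gamma}}{\te_\gamma}\,u^\gamma .
\]
Part (a) of the next proposition is a variant of Teleman's gluing theorem \cite{Te}.

\begin{prop}\label{prop:glue}
\textup{(a)} We have $\tA=\cP[t]\cap\theta^{-1}(\cP[t])$ and $\tA^+=\tA\cap\kk(t,z)[u]$.

\textup{(b)} The map $\tA/(t-1)\tA\to\cA$ is an isomorphism, and $\cA$ is free over $\Lambda$.
\end{prop}

\begin{proof}
We have $\theta(L_\omega(f\te_\omega))=L_\omega(f\te_{-\omega})$. So $\tA\subset\cP[t]\cap\theta^{-1}(\cP[t])$ by Lemma \ref{le:pure}.

We first construct elements of $\tA$ with prescribed leading terms. Let $\gamma$ be dominant. Writing $\one_\Gamma$ for the indicator vector of $\Gamma\subset S$, we have
\[
\gamma=\sum_{j\ge1}\one_{\{a\,\mid\,\gamma_a\ge j\}}-\sum_{j\ge1}\one_{\{a\,\mid\,\gamma_a\le-j\}}.
\]
Let $\omega_1,\dots,\omega_m$ be the nonzero terms, taken with their signs, and put $\omega_0=0$. Each $\omega_l$ is fundamental and dominant. For fixed $a,b$, the differences $(\omega_l)_a-(\omega_l)_b$ are all $\ge0$ or all $\le0$, and the same holds for the entries $(\omega_l)_a$. Hence $\te_\gamma=\prod_l\te_{\omega_l}$ and $d_\gamma=\prod_ld_{\omega_l}$. For nonzero $f_l\in\kk[z]^{W_{\omega_l}}$, the product
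\begin{equation}\label{eq:product}
\prod_{l=0}^mL_{\omega_l}(f_l\te_{\omega_l})
\end{equation}
therefore has leading term $f_0\cdots f_m\,\te_\gamma u^\gamma/d_\gamma$.

The products $f_0\cdots f_m$ span $\kk[z]^{W_\gamma}$. To see this, let $Q_{i,j}$ be the product of $T-z_a$ over the $a\in S_i$ with $\gamma_a\ge j$. Its coefficients lie in one of the rings $\kk[z]^{W_{\omega_l}}$. Since $Q_{i,j+1}$ is monic, the coefficients of $Q_{i,j}/Q_{i,j+1}$ lie in the algebra generated by these rings, and they generate $\kk[z]^{W_\gamma}$.

Choose a basis of the free $\Lambda$-module $\kk[z]^{W_\gamma}$. For each basis element $g$, choose a sum $b_{\gamma,g}$ of products \eqref{eq:product} with leading term $g\,\te_\gamma u^\gamma/d_\gamma$. If $\gamma$ lies in a cube $[-N,N']^S$ with $N,N'\ge0$, then so do all exponents of $u$ in $b_{\gamma,g}$. If $N=0$, then $b_{\gamma,g}\in\tA^+$.

Now let $F$ be a nonzero element of $\cP[t]\cap\theta^{-1}(\cP[t])$, with leading term $h\,u^\gamma/d_\gamma$. Lemma \ref{le:lead}, applied to $F$ and to $\theta(F)$, shows that $h$ and $h\te_{-\gamma}/\te_\gamma$ lie in $\kk[t,z]^{W_\gamma}$. By \eqref{eq:coprime} we get $h\in\te_\gamma\kk[t,z]^{W_\gamma}$. So we can remove the leading term of $F$ by subtracting a $\Lambda[t]$-linear combination of the $b_{\gamma,g}$. The exponents stay in a fixed cube, so this process ends. Thus $F$ is a $\Lambda[t]$-linear combination of the $b_{\gamma,g}$, and only $\gamma\in\NN^S$ occur if $F$ is polynomial in $u$. This proves (a).

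Since $e_\gamma\neq0$, the specialisations of the $b_{\gamma,g}$ at $t=1$ have leading terms $g\,e_\gamma u^\gamma/d_\gamma$. They are therefore linearly independent over $\Lambda$. As the $b_{\gamma,g}$ span $\tA$ over $\Lambda[t]$, this proves (b).
\end{proof}

Put
\[
D=\prod_{(a,b)\in E}(z_b-z_a)\prod_{a\in S}P_a(z_a)\in\Lambda ,
\]
and define $\widetilde D\in\Lambda[t]$ in the same way with the factors $z_b-tz_a$. For fundamental $\omega$, the polynomial $e_\omega$ divides $D$, and $D\cdot L_\omega(f)=M_\omega(fD/e_\omega)$. The same holds in the deformation. Lemma \ref{le:pure} (a) now gives
\begin{equation}\label{eq:loc}
\cA[D^{-1}]=\cP[D^{-1}],\qquad \cA^+[D^{-1}]=\cP^+[D^{-1}],\qquad
\tA[\widetilde D^{-1}]=\cP[t][\widetilde D^{-1}].
\end{equation}
All three rings are regular.

\subsection{The Cartier operator}\label{sec:Phi}

For the rest of this section $\kk$ has characteristic $p>0$. Define $\Phi:K\to K$ by $\tau(f\Omega)=\Phi(f)\Omega$. By \eqref{eq:cartier}, its iterates satisfy
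\begin{equation}\label{eq:Phi}
\Phi^r(z^\beta u^\gamma)=z^{(\beta+\one)/p^r-\one}\,u^{\gamma/p^r}.
\end{equation}
In particular $\Phi$ commutes with $W$.

\begin{prop}\label{prop:stable}
We have $\Phi(\cA)\subset\cA$ and $\Phi(\cA^+)\subset\cA^+$.
\end{prop}

\begin{proof}
Extend $\Phi$ to a $p^{-1}$-linear map $\widetilde\Phi$ on $K(t)$ by
\[
\widetilde\Phi\big((t-1)^jf\big)=(t-1)^{j/p}\,\Phi(f)\qquad(f\in K).
\]
Lemma \ref{le:pure} (b) shows that $\Phi$ preserves $\cP$. Hence $\widetilde\Phi$ preserves $\cP[t]$, and
\begin{equation}\label{eq:special}
\widetilde\Phi(F)|_{t=1}=\Phi(F|_{t=1})\qquad\text{for }F\in\cP[t].
\end{equation}

For $g\in\kk(t,z)$ we have $\widetilde\Phi(g)\in\kk(t,z)$ and $\widetilde\Phi(gu^\gamma)=\widetilde\Phi(g)u^{\gamma/p}$. So $\widetilde\Phi$ preserves $\kk(t,z)[u]$. It also commutes with $\theta$. Indeed, both composites kill $gu^\gamma$ when $\gamma\notin p\ZZ^S$, and both send $gu^{p\delta}$ to $\widetilde\Phi(g)\theta(u^\delta)$. By $p^{-1}$-linearity they agree on all of $K(t)$. This is the computation used for a cluster mutation in \cite[Theorem 3.7]{BMRS}.

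By Proposition \ref{prop:glue} (a), the map $\widetilde\Phi$ preserves $\tA$ and $\tA^+$. The claim follows from \eqref{eq:special}.
\end{proof}

\begin{lemma}\label{le:omega}
The form $\Omega$ generates the canonical sheaf of the smooth locus of $X$.
\end{lemma}

\begin{proof}
Put $\widetilde X=\Spec\tA$. By Proposition \ref{prop:glue} (a) and \eqref{eq:loc}, the ring $\tA$ is the intersection of the regular rings $\cP[t]$ and $\theta^{-1}(\cP[t])$, and all three have the same field of fractions. So $\tA$ is normal, and its localisation at a prime of height one is a localisation of one of those two rings at a prime of height one \cite[Theorem 12.3]{Ma}.

The form $dt\wedge\Omega$ is invariant under $\theta$, because $\theta$ multiplies each $u_a$ by a function of $t$ and $z$. By Lemma \ref{le:pure} (b) it generates the canonical modules of both rings. It therefore has no zero or pole along any prime divisor of $\widetilde X$, and it generates the canonical sheaf of the smooth locus of $\widetilde X$.

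By Proposition \ref{prop:glue} (b), $X$ is the Cartier divisor $t=1$ in $\widetilde X$. Hence $\widetilde X$ is smooth at each smooth point of $X$. The residue of $(t-1)^{-1}dt\wedge\Omega$ then generates the canonical sheaf of the smooth locus of $X$. By \eqref{eq:loc} this residue equals $\Omega$ on the dense open set $D\neq0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{le:test}
Assume condition \textup{(c)} of Theorem \ref{thm:main}. Then $\Phi^r(gD)=1$ for some $r>0$ and some $g\in\Lambda$.
\end{lemma}

\begin{proof}
Let $z^\beta$ be the lexicographically largest monomial of $D$. Its coefficient is $\pm1$. An arrow between distinct vertices $i$ and $j$, with $S_i$ preceding $S_j$, contributes the factor $\prod_{a\in S_i}z_a^{v_j}$ to $z^\beta$. The polynomial $P_i$ contributes $\prod_{a\in S_i}z_a^{\deg P_i}$. Both factors are $W$-invariant. A loop at $i$ involves only the variables indexed by $S_i$. So the size of the orbit $W\beta$ divides the product of the $v_i!$ over the vertices with a loop. By (c) it is prime to $p$.

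Choose $q=p^r>\max(\deg D,1)$, and put
\[
g_0=\sum_{\beta'\in W\beta}z^{(q-1)\one-\beta'}\in\Lambda .
\]
Let $z^\delta$ be a monomial of $D$. By \eqref{eq:Phi},
\[
\Phi^r\big(z^{(q-1)\one-\beta'}z^\delta\big)=z^{(\delta-\beta')/q}.
\]
The entries of $\delta-\beta'$ are less than $q$ in absolute value. So this is $1$ if $\delta=\beta'$ and $0$ otherwise. Since $D$ is $W$-invariant, all the $z^{\beta'}$ have the same coefficient in $D$. Hence $\Phi^r(g_0D)=\pm|W\beta|\in\mathbb{F}_p^\times$. Divide $g_0$ by this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (c), and take $r$ and $g$ as in Lemma \ref{le:test}. By Proposition \ref{prop:stable}, the $p^{-r}$-linear map $f\mapsto\Phi^r(gf)$ preserves $\cA$ and $\cA^+$. It sends $D$ to $1$. By \eqref{eq:loc} and (F1), both rings are strongly $F$-regular.

By (F3), (a) implies (b). Assume (b). Then $\cA$ is normal and Cohen--Macaulay, so its canonical module is free by Lemma \ref{le:omega}. Thus $\cA$ is Gorenstein, and (a) follows from (F3).

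It remains to show that (a) implies (c). Assume (a), and suppose that a vertex $i$ has a loop and that $v_i\ge p$. Let $B$ be the ring obtained from $\kk[z,u^{\pm1}]$ by inverting all $z_a-z_b$ with $a\sim b$ and $a,b\notin S_i$. It is stable under $\Phi$ and $W$. The factors of $e_\omega$ which come from the loop cancel, up to sign, the factors of $d_\omega$ indexed by $S_i$. Hence $\cA\subset B^W$.

Let $\sigma\in\mathrm{Sym}(S_i)$ be a $p$-cycle, and put
\[
J=\{f+\sigma f+\dots+\sigma^{p-1}f\mid f\in B\}.
\]
This is a module over $B^W$, and $\Phi(J)\subset J$ because $\Phi$ commutes with $\sigma$. The variety $\Spec B$ has a point fixed by $\sigma$: take all $u_a=1$, take $z_a=0$ for $a\in S_i$, and take the other $z_a$ distinct. Every element of $J$ vanishes at this point, so $1\notin J$.

Choose $\beta\in\NN^S$ with distinct entries. The sum $h=\sum_{\beta'\in W\beta}z^{\beta'}$ is a nonzero element of $\cA\cap J$. By Lemma \ref{le:omega} and (F4), every $p^{-r}$-linear map on $\cA$ sends $h$ to $\Phi^r(ch)$ for some $c\in\cA$. This element lies in $J$, so it is not $1$. This contradicts (a).
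\end{proof}

\begin{remark}
For one vertex with one loop and no framing, $\cA$ is the coordinate ring of a symmetric power of $\mathbb{A}^1\times\mathbb{G}_m$. In that case the ideal $J$ gives the familiar obstruction to $F$-regularity of a wild quotient singularity.
\end{remark}

\section{Frobenius splittings of slices}

In this section $P_i=T^{w_i}$, and we write $\cA=\cA(\bv,\bw)$ when the dimension vectors vary.

\subsection{Splittings and monomial valuations}

Let $\kk$ have characteristic $p>0$. A \emph{Frobenius splitting} of a ring is a $p^{-1}$-linear map $\varphi$ with $\varphi(1)=1$. An ideal $\mathfrak a$ is \emph{compatible} with $\varphi$ if $\varphi(\mathfrak a)\subset\mathfrak a$. Compatible ideals are radical, and their sums and intersections are compatible \cite[\S1.2]{BK}.

Define $\varphi:K\to K$ by $\varphi(f)=\Phi(z^{(p-1)\one}f)$. Then
\[
\varphi(z^\beta u^\gamma)=z^{\beta/p}u^{\gamma/p}.
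\]
Since $z^{\one}\in\Lambda$, Proposition \ref{prop:stable} shows that $\varphi$ restricts to a Frobenius splitting of $\cA$. This holds for every quiver and every $p$; compare \cite{Web}.

Assigning integer weights to the $z_a$ and $u_a$ defines a \emph{monomial valuation} $\nu$ of $K$. Its value on a Laurent polynomial is the least weight of a monomial which occurs in it.

\begin{lemma}\label{le:val}
For every monomial valuation $\nu$ and every $f\in K$, we have $\nu(\varphi(f))\ge\nu(f)/p$.
\end{lemma}

\begin{proof}
This is clear for Laurent polynomials. In general write $f=g/h^p$ with $g,h$ Laurent polynomials, and use $\varphi(f)=\varphi(g)/h$.
\end{proof}

\subsection{Subslices}\label{sec:sub}

In this subsection the characteristic is arbitrary. Let $C=2\,\mathrm{Id}-A-A^{T}$, where $A$ is the adjacency matrix of $Q$. Call $\bd\in\NN^I$ \emph{admissible} if $\bd\le\bv$, if $\bw-C\bd\in\NN^I$, and if
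\begin{equation}\label{eq:conic}
\bm\cdot\bw-\bm\cdot C(\bd-\bm)>0\qquad\text{for all nonzero }\bm\in\NN^I\text{ with }\bm\le\bd .
\end{equation}
The left side of \eqref{eq:conic} is the degree of an undressed monopole operator of $\cA(\bd,\bw)$ in the monopole grading. So \eqref{eq:conic} is the conicity condition of \cite{MW} for $\lambda'=\lambda-\sum_id_i\alpha_i$.

Fix an admissible $\bd$, and put $\bv'=\bv-\bd$ and $\bw'=\bw-C\bd$. Choose a decomposition $S=S'\sqcup S''$ with $|S''\cap S_i|=d_i$. For $f\in\kk[z]$, let $\bar f$ be the result of setting $z_a=0$ for $a\in S''$. Write $M'_\omega$ for the monopole operators of $\cA(\bv',\bw')$.

The embedding of Muthiah--Weekes is given by a surjection
\[
\pi_\bd:\cA(\bv,\bw)\longrightarrow\cA(\bv',\bw').
\]
It sends $M_\omega(f)$ to $\pm M'_\omega(\bar f)$ if $\omega$ is supported on $S'$, and to $0$ if no element of $W\omega$ is supported on $S'$. The sign, which is specified below, is absorbed in their normalisation of the negative monopole operators. The \emph{subslice} $X_\bd\subset X$ is the subvariety defined by $\ker\pi_\bd$.

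We realise $\pi_\bd$ by a valuation. The argument also constructs $\pi_\bd$ for quivers with loops. Let $\nu$ be the monomial valuation with
\[
\nu(z_a)=0\quad(a\in S'),\qquad\nu(z_a)=2\quad(a\in S''),\qquad
\nu(u^\gamma)=\tfrac12\,\nu(e_{-\gamma}/e_\gamma).
\]
It is trivial on $K'=\kk(z_a,u_a\mid a\in S')$. Put $\mathfrak m=\{f\in K\mid\nu(f)>0\}$. Then $K'\oplus\mathfrak m$ is a subring of $K$, and its projection to $K'$ is a ring homomorphism.

For $a\in S'\cap S_i$, set
\[
u'_a=(-z_a)^{o_i}z_a^{-d_i}u_a,\qquad o_i=\sum_{i\to j}d_j,
\]
where the sum is over the arrows starting at $i$. We embed $\cA(\bv',\bw')$ in $K'$ using the variables $z_a$ and $u_a'$.

\begin{prop}\label{prop:centre}
We have $\cA\subset K'\oplus\mathfrak m$, and the projection to $K'$ restricts to $\pi_\bd$. In particular $\ker\pi_\bd=\cA\cap\mathfrak m$.
\end{prop}

\begin{proof}
Consider a term $f e_\omega u^\omega/d_\omega$ of a monopole operator, with $\omega=\pm\one_\Gamma$. Put $m_i=|\Gamma\cap S''\cap S_i|$. A difference $z_b-z_a$ has value $2$ if $a,b\in S''$, and value $0$ otherwise. Hence
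\begin{align*}
\nu(e_\omega u^\omega/d_\omega)&=\tfrac12\nu(e_\omega e_{-\omega})-\nu(d_\omega)\\
&=\sum_im_iw_i+\sum_{i\to j}\big(m_i(d_j-m_j)+m_j(d_i-m_i)\big)-2\sum_im_i(d_i-m_i)\\
&=\bm\cdot\bw-\bm\cdot C(\bd-\bm),
\end{align*}
where the middle sum is over all arrows. Since $\nu(f)\ge0$, condition \eqref{eq:conic} shows that the term lies in $\mathfrak m$ unless $\Gamma\subset S'$.

Suppose that $\Gamma\subset S'$. Modulo $\mathfrak m$, the term equals the element of $K'$ obtained by setting $z_b=0$ for $b\in S''$. The factors with both indices in $S'$ are those which occur in $M'_\omega$. We collect the other factors attached to an element $a\in\Gamma\cap S_i$. For $\omega=\one_\Gamma$ their product is $u_a'$. For $\omega=-\one_\Gamma$ it is
\[
z_a^{\,w_i+\sum_{j\to i}d_j}(-z_a)^{-d_i}u_a^{-1}=(-1)^{o_i+d_i}z_a^{w_i'}(u'_a)^{-1}.
\]
The resulting sign depends only on the orbit $W\omega$. Summing over the orbit gives the stated formula for $\pi_\bd$. The image is all of $\cA(\bv',\bw')$, because $f\mapsto\bar f$ is surjective on partially symmetric polynomials.
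\end{proof}

\subsection{Compatibility with subslices}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:compatible}]
Suppose first that $\kk$ has characteristic $p>0$. The splitting $\varphi$ does not depend on $\bd$. It preserves $\mathfrak m$ by Lemma \ref{le:val}, so it preserves $\ker\pi_\bd$ by Proposition \ref{prop:centre}. Every ideal obtained from these kernels by sums and intersections is therefore compatible with $\varphi$, and hence radical.

For characteristic zero, let $\cA_\ZZ$ be the subring of $\mathbb{Q}(z,u)$ generated by the $M_\omega(f)$ with $f\in\ZZ[z]^{W_\omega}$. It is finitely generated, and its generic fibre is geometrically integral of dimension $2n$. The same is then true of its fibre at $p$ for almost all $p$. For these $p$, the surjection from $\cA_\ZZ\otimes\overline{\mathbb F}_p$ to the ring $\cA$ over $\overline{\mathbb F}_p$ is an isomorphism, since both are domains of dimension $2n$.

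This applies also to each $\cA(\bv',\bw')$. The maps $\pi_\bd$ are defined over $\ZZ$, by their formula on the generators, and there are finitely many of them. By generic flatness, forming their kernels and a given sequence of sums and intersections commutes with reduction modulo almost all $p$. So an intersection of unions of subslices has reduced geometric fibres at almost all primes. It is therefore reduced in characteristic zero \cite[\S1.6]{BK}.
\end{proof}

\subsection{Partial resolutions}\label{sec:van}

We recall the construction of \cite[\S3]{BFN18}. For each $i\in I$, add to $Q$ a set of $w_i$ new vertices of dimension $1$, each with one arrow to $i$. Let $I'$ be the set of new vertices, and let $\widehat\cA$ be the algebra of \S\ref{sec:fmo} for the enlarged quiver with zero framing. It is graded by $\ZZ^{I'}$, through the exponents of the $u_a$ with $a\in I'$. For $\kappa\in\ZZ^{I'}$, put
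\[
\mathcal R=\bigoplus_{N\ge0}\widehat\cA_{N\kappa},\qquad Y=\Proj\mathcal R,\qquad
X_\kappa=\Proj\big(\mathcal R/(z_a\mid a\in I')\big).
\]

\begin{proof}[Proof of Corollary \ref{cor:van}]
The enlarged quiver has no new loops, so $\widehat\cA$ is strongly $F$-regular by Theorem \ref{thm:main}. The ring $\mathcal R$ is the degree zero part of $\widehat\cA[x]$, where $\deg x=-\kappa$. It is therefore finitely generated, and it is strongly $F$-regular by (F2).

Let $j>0$. By Serre vanishing there is an $N_0$ such that $H^j(Y,\cO(N))=0$ for $N\ge N_0$. Choose a nonzero homogeneous $c\in\mathcal R$ of degree $m\ge N_0$, and a $p^{-r}$-linear map $\psi$ with $\psi(c)=1$. Replacing $\psi$ with one of its homogeneous components, we may assume that it maps degree $p^rN+m$ to degree $N$. Then $\psi$ splits the map of sheaves of abelian groups
\[
\cO_Y(N)\longrightarrow\cO_Y(p^rN+m),\qquad f\longmapsto cf^{p^r}.
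\]
Hence $H^j(Y,\cO(N))=0$ for all $N\ge0$.

By Proposition \ref{prop:glue} (b), the ring $\widehat\cA$ is free over $\kk[z_a\mid a\in I']$. So each of its graded components is flat over this polynomial ring. We pass from $Y$ to $X_\kappa$ by imposing the equations $z_a=0$ one at a time. Each step $Y''\subset Y'$ gives an exact sequence
\[
0\longrightarrow\cO_{Y'}(N)\xrightarrow{\ z_a\ }\cO_{Y'}(N)\longrightarrow\cO_{Y''}(N)\longrightarrow0 .
\]
The vanishing of all higher cohomology thus passes from $Y'$ to $Y''$, and finally to $X_\kappa$.
\end{proof}

\begin{thebibliography}{BMRS}

\bibitem[Be]{Be} G.~Bellamy, \emph{Coulomb branches have symplectic singularities}, Lett. Math. Phys. \textbf{113} (2023); arXiv:2304.09213.

\bibitem[BMRS]{BMRS} A.~Benito, G.~Muller, J.~Rajchgot and K.~E.~Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015), 913--936.

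\bibitem[BFN18]{BFN18} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN19]{BFN19} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Ca]{Ca} R.~Cass, \emph{Perverse $\mathbb F_p$-sheaves on the affine Grassmannian}, J. Reine Angew. Math. \textbf{785} (2022), 219--272.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

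\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[LRT]{LRT} N.~Lauritzen, U.~Raben-Pedersen and J.~F.~Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006), 345--355.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MW]{MW} D.~Muthiah and A.~Weekes, \emph{Fundamental monopole operators and embeddings of Kac--Moody affine Grassmannian slices}, arXiv:2211.04788.

\bibitem[Te]{Te} C.~Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3497--3520.

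\bibitem[Web]{Web} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

\bibitem[We19]{We19} A.~Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\bibitem[We22]{We22} A.~Weekes, \emph{Quiver gauge theories and symplectic singularities}, Adv. Math. \textbf{396} (2022); arXiv:2005.01702.

\bibitem[Zh]{Zh} Y.~Zhou, \emph{Note on some properties of generalized affine Grassmannian slices}, arXiv:2011.04109.

\end{thebibliography}

\end{document}
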